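\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\U}{\mathrm{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Rd}{\mathbb{R}^d}

\title{A short proof of domination by the harmonic prior\\
under $\alpha$-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider prediction of a normal vector with known variance in dimension at
least three, under $\alpha$-divergence loss. Maruyama and Ohnishi proved that
Stein's harmonic prior improves on the best invariant predictive density when a
ratio of variances is below an explicit bound. We give a short proof based on
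Stein's identity and Chebyshev's inequality for monotone functions of one
variable. It treats all $\alpha\in(-1,1)$ at once and gives a larger bound,
which settles their conjecture for non-integer $2/(1-\alpha)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that an observation $X\sim N_d(\mu,v_xI)$ and a future value
$Y\sim N_d(\mu,v_yI)$ are independent, where $d\geq3$, the variances $v_x$ and
$v_y$ are given, and $\mu$ is unknown. Write $\phi(\cdot,v)$ for the
$N_d(0,vI)$ density. The task is to estimate $\phi(y-\mu,v_y)$ by a predictive
density $\hat p(y\mid x)$.

Under Kullback--Leibler loss, the Bayes rule is the posterior mean of the
density of $Y$ \citep{Aitchison}. The rule for the uniform prior
$\pi_\U(\mu)=1$ is best invariant and minimax \citep{LB}. \citet{Komaki} found
that it is dominated by the rule for the harmonic prior of \citet{Stein74},
\[
 \pi_\HH(\mu)=\|\mu\|^{2-d},
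\]
and \citet{GLX} traced this improvement to superharmonicity of the square root
of the marginal density.

Kullback--Leibler loss is the limit $\alpha\to-1$ of the $\alpha$-divergence
losses \citep{Csiszar}. For $\alpha\in(-1,1)$, put
\[
 \beta=\frac{1-\alpha}{2}\in(0,1),\qquad \nu=\frac1\beta=\frac{2}{1-\alpha}.
\]
The $\alpha$-divergence risk of $\hat p$ is
\begin{equation}\label{eq:risk}
 R_\alpha(\mu,\hat p)=\frac{1}{\beta(1-\beta)}
 \left\{1-\iint \hat p^{\,1-\beta}(y\mid x)\,\phi^\beta(y-\mu,v_y)\,
 \phi(x-\mu,v_x)\,\rd y\,\rd x\right\},
\end{equation}
and the Bayesian predictive density for a prior $\pi$ is \citep{CG}
\begin{equation}\label{eq:bayes}
 \hat p_\pi(y\mid x)\propto
 \left\{\int\phi^\beta(y-\mu,v_y)\,\phi(x-\mu,v_x)\,\pi(\mu)\,\rd\mu\right\}^{\nu}.
\end{equation}
We write $\hat p_\U$ and $\hat p_\HH$ for the rules given by $\pi_\U$ and
$\pi_\HH$. The first is again best invariant and minimax
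\citep[Appendix A]{MO}. \citet{GMD} improved on it by normal densities centered
at shrinkage estimators.

For the Bayes rule $\hat p_\HH$, \citet[Theorems 3.2 and 3.3]{MO} proved
domination of $\hat p_\U$ when
\begin{equation}\label{eq:MO}
 \frac{v_x}{v_y}\leq
 \begin{cases}
  \dfrac{d+2}{d(1+\alpha)} & \text{if $\nu$ is an integer},\\[10pt]
  \nu^2\,\dfrac{d+2}{d}\,\dfrac{1-(\kappa-\nu)}{2\kappa(\kappa-1)}
   & \text{otherwise, with $\kappa=\lceil\nu\rceil$}.
 \end{cases}
\end{equation}
They conjectured that the first bound suffices for every $\alpha$. (The journal
version is \citet{MMO}; our theorem numbers and comparisons refer to the
two-author arXiv text.) Their proof expands the $\nu$th power of the marginal
density as an integral over a $\nu$-dimensional cube. It then uses recurrences
among such integrals, multivariate total positivity, the four functions
inequality of \citet{KR} and the FKG inequality. A non-integer $\nu$ requires a
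second argument.

This paper contains the following.
\begin{description}
\item[Result] For every $\alpha\in(-1,1)$, the risk of $\hat p_\HH$ is strictly
less than that of $\hat p_\U$ at every $\mu$, provided that
\begin{equation}\label{eq:ours}
 \frac{v_x}{v_y}\leq\frac{d(d+2)}{(1+\alpha)\{d^2-2(1+\alpha)\}}.
\end{equation}
This bound exceeds both bounds in \eqref{eq:MO}.
\item[Method] We never expand the $\nu$th power. One application of Chebyshev's
inequality in the radial variable bounds the relevant Laplacian by a product of
two expectations. Each factor is then bounded by one application of Stein's
identity.
\end{description}
Section~\ref{sec:risk} reduces the problem to a differential inequality. That
reduction is due to \citet{MO}, and we include a brief proof.
Section~\ref{sec:harmonic} states the inequality for the harmonic prior and
deduces the result. The new argument, which proves the inequality, is in
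Appendix~\ref{sec:proof}.

\section{Bayesian predictive densities and their risks}\label{sec:risk}

Multiplying $X$, $Y$ and $\mu$ by a common positive constant preserves the
risk and the ratio $v_x/v_y$, and changes $\pi_\U$ and $\pi_\HH$ only by
constant factors. We may therefore assume that $1/v_x+\beta/v_y=1$. Put
\[
 \gamma=\frac1{v_x}=1-\frac{\beta}{v_y},\qquad
 \tau=\beta^2\frac{v_x}{v_y}=\frac{\beta(1-\gamma)}{\gamma},\qquad
 w=\gamma x+(1-\gamma)y.
\]
Since
$\gamma\|x-\mu\|^2+(1-\gamma)\|y-\mu\|^2=\|w-\mu\|^2+\beta\|w-x\|^2/\tau$,
we have
\begin{equation}\label{eq:square}
 \phi(x-\mu,v_x)\,\phi^\beta(y-\mu,v_y)=C_0\,\phi(w-\mu,1)\,\phi^\beta(w-x,\tau)
\end{equation}
for a constant $C_0>0$. Given a prior $\pi$, let
\[
 m_\pi(u)=\int\phi(u-\mu,1)\pi(\mu)\,\rd\mu,\qquad
 f=m_\pi^{\nu},\qquad F_t(x)=E[f(x+\sqrt t\,Z)],
\]
where $Z\sim N_d(0,I)$. By \eqref{eq:bayes}, \eqref{eq:square} and
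$\rd w=(1-\gamma)^d\,\rd y$,
\begin{equation}\label{eq:form}
 \hat p_\pi(y\mid x)=(1-\gamma)^d\,\frac{f(w)}{F_\tau(x)}\,\phi(w-x,\tau).
\end{equation}
The uniform prior has $f=F_t=1$, so that
$\hat p_\U(y\mid x)=\phi(y-x,v_y+\beta v_x)$.

We shall use the identity of \citet{Stein81}: if $U\sim N_d(x,tI)$ and $V$ is a
$C^1$ vector field which, with its derivatives, has polynomial growth, then
\begin{equation}\label{eq:stein}
 E[(U-x)^\T V(U)]=t\,E[\operatorname{div}V(U)].
\end{equation}

\begin{thm}\label{thm:diff}
Suppose that $f$ is positive and $C^2$, and that $f$, $1/f$, $\nabla f$ and
$\nabla^2f$ have polynomial growth. Let $W\sim N_d(\mu,I)$ be independent of
$Z$. Then, for a constant $C>0$,
\begin{equation}\label{eq:diff}
 R_\alpha(\mu,\hat p_\U)-R_\alpha(\mu,\hat p_\pi)
 =\frac{C}{\beta}\int_0^\tau E\bigl[f^{1-\beta}(W)\,Q_t(W+\sqrt t\,Z)\bigr]\,\rd t,
\end{equation}
where
\[
 Q_t=F_t^{\beta-3}\bigl\{(1-\beta/2)\|\nabla F_t\|^2-F_t\Delta F_t\bigr\}.
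\]
\end{thm}

\begin{proof}
Insert \eqref{eq:square} and \eqref{eq:form} into \eqref{eq:risk}, and change
variables from $y$ to $w$. With $C=C_0(1-\gamma)^{-\beta d}$, this gives
\[
 \beta(1-\beta)R_\alpha(\mu,\hat p_\pi)=1-C\,g(\tau),\qquad
 g(t)=E\bigl[f^{1-\beta}(W)\,F_t^{\beta-1}(W+\sqrt t\,Z)\bigr].
\]
Here $g(0)=1$, and the same formula with $f=1$ gives
$\beta(1-\beta)R_\alpha(\mu,\hat p_\U)=1-C$. The risk difference is thus
$C\{g(\tau)-g(0)\}/\{\beta(1-\beta)\}$.

The heat equation $\partial_tF_t=\Delta F_t/2$ yields
\[
 \bigl(\partial_t+\tfrac12\Delta\bigr)F_t^{\beta-1}
 =(\beta-1)F_t^{\beta-2}\Delta F_t
  +\tfrac12(\beta-1)(\beta-2)F_t^{\beta-3}\|\nabla F_t\|^2
 =(1-\beta)Q_t.
\]
Hence, by the chain rule and \eqref{eq:stein},
$g'(t)=(1-\beta)E[f^{1-\beta}(W)Q_t(W+\sqrt t\,Z)]$, and \eqref{eq:diff}
follows. We may differentiate under the expectation because $F_t$, its first two
spatial derivatives, and $1/F_t(x)\leq E[1/f(x+\sqrt t\,Z)]$ have polynomial
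growth, uniformly in $t\in[0,\tau]$.
\end{proof}

\begin{remark}
Formulas \eqref{eq:form} and \eqref{eq:diff} are Theorems 2.1 and 2.2 of
\citet{MO} in a different normalization. The use of the heat equation in this
problem goes back to \citet{GLX}.
\end{remark}

\section{Domination under the harmonic prior}\label{sec:harmonic}

From now on $\pi=\pi_\HH$. For $j=0,1,2,\dots$, define
\[
 m_j(u)=\int_0^1\lambda^{d/2-2+j}e^{-\lambda\|u\|^2/2}\,\rd\lambda,
 \qquad\text{so that}\qquad \nabla m_j(u)=-m_{j+1}(u)\,u.
\]
We have $\pi_\HH(\mu)\propto\int_0^\infty\phi(\mu,v)\,\rd v$, and so
$m_{\pi_\HH}(u)\propto\int_0^\infty\phi(u,1+v)\,\rd v\propto m_0(u)$, by the
substitution $\lambda=1/(1+v)$. Constant factors in $f$ cancel in
\eqref{eq:form} and \eqref{eq:diff}, so we take
\[
 f=m_0^\nu.
\]
This function satisfies the hypotheses of Theorem~\ref{thm:diff}. Indeed,
$0<m_j\leq m_0\leq m_0(0)$, and restricting the integral to
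$\lambda\leq(1+\|u\|)^{-2}$ shows that $m_0(u)$ is at least a positive multiple
of $(1+\|u\|)^{2-d}$.

The sign of $Q_t$ is controlled by the following inequality.

\begin{thm}\label{thm:key}
Let $\nu=1/\beta>1$ be any real number, and put
\[
 K=(\nu-1)\frac{d-2}{d}+\frac{d}{d+2}.
\]
Then, for every $t>0$,
\begin{equation}\label{eq:key}
 F_t\,\Delta F_t\leq(1-\beta)(1+Kt)\,\|\nabla F_t\|^2\quad\text{on }\Rd.
\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{sec:proof}.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\geq3$ and $\alpha\in(-1,1)$, and suppose that \eqref{eq:ours} holds. Then
\[
 R_\alpha(\mu,\hat p_\HH)<R_\alpha(\mu,\hat p_\U)\quad\text{for all }\mu\in\Rd.
\]
In particular, $\hat p_\HH$ dominates $\hat p_\U$ under \eqref{eq:MO}, and
whenever $v_x/v_y\leq(d+2)/\{d(1+\alpha)\}$.
\end{thm}

\begin{proof}
By \eqref{eq:key},
\[
 Q_t\geq\{\beta/2-(1-\beta)Kt\}\,F_t^{\beta-3}\|\nabla F_t\|^2.
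\]
Since $2(1-\beta)=1+\alpha$ and $\beta K=\{d^2-2(1+\alpha)\}/\{d(d+2)\}$,
condition \eqref{eq:ours} is exactly $(1-\beta)K\tau\leq\beta/2$. The factor in
braces is therefore positive for $0<t<\tau$. Also $F_t$ is positive and tends to
$0$ at infinity, so $\nabla F_t\neq0$ on a nonempty open set. Hence
\eqref{eq:diff} is strictly positive.

For the last assertion, the bound in \eqref{eq:ours} is
$d^2/\{d^2-2(1+\alpha)\}>1$ times the first bound in \eqref{eq:MO}. Since
$1/(1+\alpha)=\nu/\{2(\nu-1)\}$, the second bound in \eqref{eq:MO} is the first
multiplied by
\[
 \frac{\nu(\nu-1)}{\kappa(\kappa-1)}\,\{1-(\kappa-\nu)\}<1.\qedhere
\]
\end{proof}

\begin{remark}
The bound in \eqref{eq:ours} is continuous in $\alpha$. It tends to infinity as
$\alpha\to-1$, in agreement with the theorem of \citet{Komaki}, which places no
restriction on $v_x/v_y$. We do not claim that the bound is sharp.
\end{remark}

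\appendix
\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

We first record three properties of the marginal density. They are familiar from
Bayesian estimation of a normal mean; compare \citet{Strawderman} and
\citet{Stein81}.

\begin{lemma}\label{lem:m}
\begin{enumerate}
\item[(a)] $\Delta m_0\leq0$.
\item[(b)] $\|u\|^2m_1(u)/m_0(u)$ is nondecreasing in $\|u\|$.
\item[(c)] $m_{j+1}(u)/m_j(u)$ is nonincreasing in $\|u\|$, and hence is at most
its value $(d-2+2j)/(d+2j)$ at $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts in $\lambda$ gives
$\|u\|^2m_{j+1}=(d-2+2j)m_j-2e^{-\|u\|^2/2}$. With $j=1$ we get
$\Delta m_0=\|u\|^2m_2-d\,m_1=-2e^{-\|u\|^2/2}$, which proves (a). With $j=0$ we
get
\[
 \frac{\|u\|^2m_1}{m_0}
 =d-2-\frac{2}{\int_0^1\lambda^{d/2-2}e^{(1-\lambda)\|u\|^2/2}\,\rd\lambda},
\]
which proves (b). The derivative of $m_{j+1}/m_j$ with respect to $\|u\|^2/2$ is
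$(m_{j+1}^2-m_jm_{j+2})/m_j^2$. This is nonpositive by the Cauchy--Schwarz
inequality, which proves (c).
\end{proof}

Differentiating $f=m_0^\nu$, we obtain
\[
 \nabla f(u)=-h(u)\,u,\qquad \nabla h(u)=-k(u)h(u)\,u,
\]
where
\[
 h=\nu m_0^{\nu-1}m_1,\qquad k=(\nu-1)\frac{m_1}{m_0}+\frac{m_2}{m_1}.
\]
Both $h$ and $k$ are positive, bounded and radial, and $k\leq K$ by
Lemma~\ref{lem:m}(c).

Fix $t>0$ and $x\in\Rd$, and let $U\sim N_d(x,tI)$. Below, $F=F_t$ and its
derivatives are evaluated at $x$, and functions inside an expectation are
evaluated at $U$. Thus $F=E[f]$, $\nabla F=E[\nabla f]$ and
$\Delta F=E[\Delta f]$. Put
\[
 J=-x^\T\nabla F=E[(x^\T U)\,h].
\]
Inequality \eqref{eq:key} is trivial if $\Delta F\leq0$, so assume that
$\Delta F>0$.

\medskip\noindent
\emph{Step 1: a product bound.}
Let $a=h/f=\nu m_1/m_0$ and $b=\|u\|^2a$. By Lemma~\ref{lem:m}(a),
\[
 \Delta f=\nu m_0^{\nu-1}\Delta m_0+(1-\beta)\frac{\|\nabla f\|^2}{f}
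 \leq(1-\beta)fab.
\]
By parts (b) and (c), $a$ and $b$ are monotone in $\|u\|$ in opposite
directions. So, for an independent copy $U'$ of $U$,
\[
 E\bigl[f(U)f(U')\{a(U)-a(U')\}\{b(U)-b(U')\}\bigr]\leq0.
\]
Expanding gives Chebyshev's inequality $E[f]\,E[fab]\leq E[fa]\,E[fb]$. Therefore
\begin{equation}\label{eq:one}
 F\Delta F\leq(1-\beta)\,E[h]\;E[\|U\|^2h].
\end{equation}

\medskip\noindent
\emph{Step 2: the factor $E[\|U\|^2h]$.}
Stein's identity \eqref{eq:stein} with $V=\nabla f$ reads
$J-E[\|U\|^2h]=t\Delta F$. Since $\Delta F>0$,
\begin{equation}\label{eq:two}
 0<E[\|U\|^2h]<J.
\end{equation}
In particular, $x\neq0$.

\medskip\noindent
\emph{Step 3: the factor $E[h]$.}
Stein's identity with $V(u)=h(u)\,x$ reads
$J-\|x\|^2E[h]=-tE[(x^\T U)\,kh]$. The function $q=(K-k)h$ is even and
nonnegative, so
\[
 E[(x^\T U)\,q]
 =\frac12\int(x^\T u)\{\phi(u-x,t)-\phi(u+x,t)\}\,q(u)\,\rd u\geq0,
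\]
because the difference in braces has the sign of $x^\T u$. In other words,
$E[(x^\T U)\,kh]\leq KJ$, and hence
\begin{equation}\label{eq:three}
 \|x\|^2E[h]\leq(1+Kt)\,J.
\end{equation}

\medskip
Substituting \eqref{eq:two} and \eqref{eq:three} into \eqref{eq:one}, we conclude
that
\[
 F\Delta F\leq(1-\beta)(1+Kt)\frac{(x^\T\nabla F)^2}{\|x\|^2}
 \leq(1-\beta)(1+Kt)\|\nabla F\|^2,
\]
which is \eqref{eq:key}.\qed

\begin{thebibliography}{99}

\bibitem[Aitchison(1975)]{Aitchison}
Aitchison, J. (1975). Goodness of prediction fit.
\emph{Biometrika} \textbf{62}, 547--554.

\bibitem[Corcuera and Giummol\`e(1999)]{CG}
Corcuera, J.~M. and Giummol\`e, F. (1999). A generalized Bayes rule for
prediction. \emph{Scand. J. Statist.} \textbf{26}, 265--279.

\bibitem[Csisz\'ar(1967)]{Csiszar}
Csisz\'ar, I. (1967). Information-type measures of difference of probability
distributions and indirect observations.
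\emph{Studia Sci. Math. Hungar.} \textbf{2}, 299--318.

\bibitem[George, Liang and Xu(2006)]{GLX}
George, E.~I., Liang, F. and Xu, X. (2006). Improved minimax predictive
densities under Kullback--Leibler loss. \emph{Ann. Statist.} \textbf{34}, 78--91.

\bibitem[Ghosh, Mergel and Datta(2008)]{GMD}
Ghosh, M., Mergel, V. and Datta, G.~S. (2008). Estimation, prediction and the
Stein phenomenon under divergence loss.
\emph{J. Multivariate Anal.} \textbf{99}, 1941--1961.

\bibitem[Karlin and Rinott(1980)]{KR}
Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related
correlation inequalities. I. Multivariate totally positive distributions.
\emph{J. Multivariate Anal.} \textbf{10}, 467--498.

\bibitem[Komaki(2001)]{Komaki}
Komaki, F. (2001). A shrinkage predictive distribution for multivariate normal
observables. \emph{Biometrika} \textbf{88}, 859--864.

\bibitem[Liang and Barron(2004)]{LB}
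Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density
estimation, data compression, and model selection.
\emph{IEEE Trans. Inform. Theory} \textbf{50}, 2708--2726.

\bibitem[Maruyama, Matsuda and Ohnishi(2019)]{MMO}
Maruyama, Y., Matsuda, T. and Ohnishi, T. (2019). Harmonic Bayesian prediction
under $\alpha$-divergence.
\emph{IEEE Trans. Inform. Theory} \textbf{65}, 5352--5366.

\bibitem[Maruyama and Ohnishi(2016)]{MO}
Maruyama, Y. and Ohnishi, T. (2016). Harmonic Bayesian prediction under
$\alpha$-divergence. arXiv:1605.05899.

\bibitem[Stein(1974)]{Stein74}
Stein, C. (1974). Estimation of the mean of a multivariate normal distribution.
In \emph{Proceedings of the Prague Symposium on Asymptotic Statistics},
Vol.~II, 345--381.

\bibitem[Stein(1981)]{Stein81}
Stein, C. (1981). Estimation of the mean of a multivariate normal distribution.
\emph{Ann. Statist.} \textbf{9}, 1135--1151.

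\bibitem[Strawderman(1971)]{Strawderman}
Strawderman, W.~E. (1971). Proper Bayes minimax estimators of the multivariate
normal mean. \emph{Ann. Math. Statist.} \textbf{42}, 385--388.

\end{thebibliography}
\end{document}
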